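# Induced magnetic moments in three-dimensional gauge theories at arbitrary coupling and magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Pauli interaction that higher Landau levels induce for massive fermions in the lowest Landau level of a three-dimensional gauge theory. Its coefficient is fixed by a gauge-invariant, infrared-finite observable, the rest energy of the neutral flavour magnon. We derive an exact formula for this coefficient. Whenever the magnon exists as a particle, the coefficient is strictly positive, at any non-zero gauge coupling, fermion mass and magnetic field. It is bounded above in terms of the fermion condensate. At leading order we include all Landau levels, for gauge bosons of any mass and for the fully dressed large-$N$ photon. The one-loop moment is positive, decreases strictly with the field, and ultimately falls as $B^{-3/2}$. No parity-odd mass condensate accompanies it.

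## I. Introduction

A magnetic field confines the low-energy dynamics of planar Dirac fermions to the lowest Landau level (LLL), where weak interactions suffice to break flavour symmetry [1]. The higher levels survive through the operators they induce in the LLL theory.

Mavromatos and Momen [2] found that one of these operators is a Pauli term. They worked at one loop in an $SU(2)\times U_S(1)$ model with fermion mass $m$. Replacing the exchange of the $SU(2)$ bosons, of mass $M_W$, by a contact interaction, they obtained the moment

$$
\mu_{\rm MM}\simeq\frac{9g_2^2\,m\,eB}{16\pi^2M_W^2}\sum_{n\ge1}\frac1{(m^2+2neB)^{3/2}} .\tag{1.1}
$$

For the massless boson they kept only the first excited level. They left open the cases of general $M_W$, of all levels for the massless boson, and of dressed gauge propagators. They also asked whether the new term leads to a parity-violating condensate, as proposed by Laughlin [3].

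Alexandre, Farakos and Mavromatos [4] later computed the moment at vanishing field, and at strong field with only the LLL in the loop. Both calculations meet infrared logarithms. The one-loop self-energy of a single fermion in a constant field is known for massless and topologically massive photons [5], and a one-loop vertex has recently been obtained in four dimensions [6]. Dumitrescu and Maldacena [7] have determined the vacuum and the flavour magnons of QED$_3$ and QCD$_3$ at leading order in a strong field, and those of QED$_3$ at large flavour number. None of these works determines whether the induced term survives at strong coupling.

In this article we answer that question and remove the truncations of [2]. We write the Pauli term in the LLL Hamiltonian as $Z(B)\,\Psi^\dagger\tau_3\Psi$, so that a soft photon sees the moment $\mu=-dZ/dB$. We shall show that, at any coupling,

$$
Z=\frac{2m\eta}{1-2\eta},\qquad\quad 0<Z\le m\left(\frac{\chi}{\chi_0}-1\right).\tag{1.2}
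$$

Here $\eta$ is the weight, in the magnon, of the spinor component that LLL states lack. The quantity $\chi$ is the fermion condensate, and $\chi_0$ is its free value for $m\to0$. We then evaluate $Z$ at leading order for an arbitrary gauge propagator.

Our non-perturbative tool is the positivity of the Euclidean measure, as used by Vafa and Witten [8] and in QCD mass inequalities [9]. The weak inequality $Z\ge0$ is a form of the Vafa–Witten bound. The strict inequality, which says that the term is actually induced, needs a further argument.

Section II describes the model and defines $Z$ as an observable. Section III derives (1.2) and discusses parity. Section IV contains the explicit calculations, and Section V the conclusions.

## II. The $SU(2)\times U_S(1)$ model in a magnetic field

We split the four-component fermion into two-component fields, $\Psi=(\psi_+,\psi_-)$, on which $\tau_3=\pm1$. The Euclidean Lagrangian is

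$$
\mathcal L=\mathcal L_{\rm bos}+\sum_\pm\bar\psi_\pm(\mathcal D\pm m)\psi_\pm,\qquad \mathcal D=\gamma_\mu D_\mu,\qquad D_\mu=\partial_\mu-ieA_\mu-ig_1a_\mu-ig_2\sigma^aW^a_\mu .\tag{2.1}
$$

We take $m>0$. The potential $A_\mu$ describes a constant field with $eB>0$, and $a_\mu$ carries no net flux. The bosonic part $\mathcal L_{\rm bos}$ contains the Maxwell and Yang–Mills terms. It also contains a neutral scalar doublet, which gives the three $W$ bosons a common mass and has no Yukawa coupling.

As in the vertex calculation of [2], the gauge generators commute with the fermion mass. Each $\psi_\pm$ therefore has $N_c=2$ colours. Parity-invariant QED$_3$ is the case $g_2=0$, $N_c=1$.

The theory is super-renormalizable and $m$ is protected by flavour symmetry, so $m$ needs no renormalization. Since $\mathcal D$ is anti-Hermitian, the two fermion propagators are

$$
S=(\mathcal D+m)^{-1},\qquad(\mathcal D-m)^{-1}=-S^\dagger .\tag{2.2}
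$$

With a parity-preserving regulator the fermion determinant is $\det(m^2-\mathcal D^2)>0$. The external field does not spoil this positivity.

We work at the level of rigour of [8,9]. Estimates are derived for each smooth gauge field on a spatial torus and then averaged. We assume that the translation-invariant continuum limit exists, with the usual spectral representation and operator product expansion.

### A. Dirac algebra and Landau levels

Let $t=x_0$, and let $(\gamma_1,\gamma_2,\gamma_0)$ be the three Pauli matrices. Define

$$
\beta=2eB,\qquad D_\pm=D_1\pm iD_2,\qquad \mathcal F_{\mu\nu}=i[D_\mu,D_\nu],\qquad E=\mathcal F_{01}+i\mathcal F_{02}.
$$

For a spinor with upper component $u$ and lower component $d$, the equation $(\mathcal D+m)\psi=0$ reads

$$
(m+D_0)u+D_-d=0,\qquad D_+u+(m-D_0)d=0 .\tag{2.3}
$$

Apply $m+D_0$ to the second equation, and use $[D_0,D_+]=-iE$ and $D_-=-D_+^\dagger$. This gives

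$$
\left(m^2-D_0^2+D_+D_+^\dagger\right)d=iE\,u .\tag{2.4}
$$

In the external field alone, $D_+D_+^\dagger=(n+1)\beta$ on the $n$-th orbital level. The LLL consists of the spinors with $D_+u=0$ and $d=0$. Multiplying an LLL orbital by $e^{i\mathbf k\cdot\mathbf x}$ displaces the cyclotron oscillator, and puts the orbital in level $n$ with probability

$$
P_n(x)=e^{-x}\frac{x^n}{n!},\qquad x=\mathbf k^2/\beta .\tag{2.5}
$$

### B. The Pauli term as an observable

Let $N_\pm=\int d^2x\,\psi_\pm^\dagger\psi_\pm$ and $Q=\int d^2x\,\psi_+^\dagger\psi_-$. On the LLL, $\gamma_0=1$, so the mass operator and the Pauli operator both reduce to $N_+-N_-$. An LLL Hamiltonian containing them has the form

$$
H=H_{\rm sym}+(m+Z)(N_+-N_-),\tag{2.6}
$$

where $H_{\rm sym}$ is flavour symmetric. Then $[H,Q]=2(m+Z)Q$. The zero-momentum magnon $Q|0\rangle$ has energy $2(m+Z)$, however strong $H_{\rm sym}$ may be. This is Larmor's theorem, familiar from quantum Hall ferromagnets [10].

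We use it to define $Z$ on shell in the full theory. Let $\omega(B)$ be the lowest energy created from the vacuum by $\int d^2x\,\bar\psi_+\psi_-$. Then

$$
Z=\tfrac12\,\omega-m,\qquad\mu=-\frac{dZ}{dB}.\tag{2.7}
$$

The state is neutral, so the definition is gauge invariant and has no Coulomb divergence. Beyond leading order it includes the effects of flavour-breaking many-body operators, as a pole mass does. Section IV relates it directly to the vertex graph of [2].

## III. The induced Pauli term at arbitrary coupling

### A. An exact formula

Write $S=S(x,0)$, and let $u$ and $d$ be its upper and lower rows. By (2.2), for any matrix $\Gamma$ built covariantly from the gauge field,

$$
\big\langle(\bar\psi_-\Gamma\psi_+)(x)\,(\bar\psi_+\psi_-)(0)\big\rangle=\big\langle{\rm tr}\,S^\dagger\Gamma S\big\rangle .\tag{3.1}
$$

We shall need two such correlators,

$$
C(t)=\int d^2x\,\big\langle{\rm tr}(u^\dagger u+d^\dagger d)\big\rangle,\qquad J(t)=\int d^2x\,\big\langle{\rm tr}(u^\dagger u-d^\dagger d)\big\rangle .\tag{3.2}
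$$

The Hermitian part of $e^{\theta t}(\mathcal D+m)e^{-\theta t}$ is $m-\theta\gamma_0$. Hence, in every gauge field,

$$
\big\|e^{\theta t}(\mathcal D+m)^{-1}e^{-\theta t}\big\|\le\frac1{m-|\theta|},\qquad|\theta|<m ,\tag{3.3}
$$

so the propagator decays at large $t$. Away from the source, the Dirac equation gives $\partial_\mu\,{\rm tr}\,S^\dagger\gamma_\mu S=-2m\,{\rm tr}\,S^\dagger S$. Integrating over all times later than $t>0$, we find

$$
J(t)=2m\int_t^\infty dt'\,C(t').\tag{3.4}
$$

Now insert $C(t)=\int_\omega^\infty e^{-\Omega t}d\rho(\Omega)$ with $d\rho\ge0$. At large $t$ this integral concentrates at $\Omega=\omega$, so $J/C\to2m/\omega$. Therefore the limit

$$
\eta=\lim_{t\to\infty}\frac1{C(t)}\int d^2x\,\big\langle{\rm tr}\,d^\dagger d\big\rangle\tag{3.5}
$$

exists, and $1-2\eta=2m/\omega$. In terms of $Z$,

$$
\boxed{\,Z=\frac{2m\eta}{1-2\eta}\,}\tag{3.6}
$$

Equation (3.4) expresses the partial conservation of the flavour current. Positivity of the measure makes $\eta$ a probability, with $0\le\eta<\frac12$. A theory truncated to the LLL has $d=0$ and hence $Z=0$. The observation of [2] that only higher levels induce the term thus holds at any coupling.

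### B. The term cannot vanish

We now show that $\eta>0$ whenever $g^2\equiv g_1^2+3g_2^2$ is non-zero. For this step we assume that the state at $\omega$ is a particle $|\omega\rangle$, as it is at strong field [7]. By (3.1), the limits

$$
\langle\!\langle S^\dagger\Gamma S\rangle\!\rangle\equiv\lim_{t\to\infty}\frac1{C(t)}\int d^2x\,\big\langle{\rm tr}\,S^\dagger\Gamma S\big\rangle=\frac{\langle0|\bar\psi_-\Gamma\psi_+|\omega\rangle}{\langle0|\bar\psi_-\psi_+|\omega\rangle}\tag{3.7}
$$

are then ordinary matrix elements.

Let $E_\lambda$ be the field $E$ smoothed covariantly by the gradient flow for a flow time $\lambda$ [11]. At lowest order $E_\lambda(k)=e^{-\lambda k^2}E(k)$, where $k^2=k_0^2+\mathbf k^2$. The Schwarz inequality for the positive measure gives

$$
\big|\langle\!\langle d^\dagger iE_\lambda u\rangle\!\rangle\big|^2\le\eta\;\langle\!\langle u^\dagger E_\lambda^\dagger E_\lambda u\rangle\!\rangle .\tag{3.8}
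$$

The last factor is finite for $\lambda>0$. If $\eta$ were zero, the left side would vanish for every $\lambda$.

For $\lambda\to0$, however, the left side is fixed by the short-distance expansion. Its expansion parameter is $g^2\sqrt\lambda$, so it is reliable at any $g$. The operator has mass dimension four, and the lowest operators with its flavour quantum numbers are bilinears of dimension two. The leading term is therefore a one-loop coefficient of order $g^2\lambda^{-1/2}$ times a bilinear. All other terms grow at most as powers of $\ln\lambda$.

To find the coefficient, solve the Dirac equation to first order in the hard gauge modes. Up to a gauge rotation, the result is

$$
\delta d=\Big(\frac1{-\partial^2}\,iE\Big)u-\Big(\frac1{-\partial^2}\,\mathcal F_{12}\Big)d,\qquad
\delta u=-\Big(\frac1{-\partial^2}\,iE^\dagger\Big)d+\Big(\frac1{-\partial^2}\,\mathcal F_{12}\Big)u .\tag{3.9}
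$$

By rotational invariance, $E_\lambda$ contracts only with $E^\dagger$. We define the spectral density of the electric field by

$$
\langle E^\dagger(x)E(0)\rangle=\mathbf 1_{\rm colour}\int\frac{d^3k}{(2\pi)^3}\,e^{ikx}\,\mathcal E(k).\tag{3.10}
$$

At large $k$, $\mathcal E\to g^2(1+k_0^2/k^2)$, whose angular average is $4g^2/3$.

The term $\delta d^\dagger\,iE_\lambda u$ now contributes $c(\lambda)\,u^\dagger u$, and the term $d^\dagger iE_\lambda\,\delta u$ contributes $c(\lambda)\,d^\dagger d$. In both,

$$
c(\lambda)=\frac{4g^2}3\int\frac{d^3k}{(2\pi)^3}\frac{e^{-\lambda k^2}}{k^2}=\frac{g^2}{3\pi^{3/2}\sqrt\lambda}.\tag{3.11}
$$

Since $\langle\!\langle u^\dagger u+d^\dagger d\rangle\!\rangle=1$, we obtain

$$
\langle\!\langle d^\dagger iE_\lambda u\rangle\!\rangle=\frac{g^2}{3\pi^{3/2}\sqrt\lambda}\,\big(1+o(1)\big).\tag{3.12}
$$

This is non-zero for small $\lambda$. Hence (3.8) forces $\eta>0$, and so $Z>0$. Hard gauge bosons always flip the spin with a calculable amplitude, and positivity prevents the strongly coupled soft modes from cancelling the effect.

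For $B\to\infty$ the effective coupling $g^2/\sqrt{eB}$ is small, and Section IV shows that $Z\to0$. Consequently

$$
\int_B^\infty\mu(B')\,dB'=Z(B)>0 ,\tag{3.13}
$$

even when $B$ lies in the strongly coupled region.

### C. Relation to the condensate

We first show that the flavour polarization of the vacuum keeps its free value,

$$
\frac{\langle N_--N_+\rangle}{\rm Area}=\frac{N_c\,eB}{2\pi}\equiv\chi_0 .\tag{3.14}
$$

This is the non-renormalization of a mixed Chern–Simons coefficient, as discussed in [12].

In a fixed gauge field, the expectation value of $N_\pm(t)$ is independent of $t$ by current conservation. A variation of the field confined to times near $t'$ changes it by a loop with two propagators running between $t$ and $t'$. By (3.3) this loop vanishes as $|t-t'|\to\infty$, so the variation has no effect.

We may therefore switch off the dynamical fields during an arbitrarily long interval, and evaluate $N_\pm$ in its middle. By (3.3) again, the result is the free one, in which the LLL of $\psi_-$ is full and that of $\psi_+$ is empty. This proves (3.14). The number $\chi_0$ is also the free condensate for $m\to0$ [1].

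Let $\rho_+$ and $\rho_-$ be the spectral measures of $Q|0\rangle$ and $Q^\dagger|0\rangle$, per unit area, and let $\chi=-\langle\bar\psi_+\psi_+-\bar\psi_-\psi_-\rangle$. The full Hamiltonian satisfies $[H,Q]=2m\int d^2x\,\bar\psi_+\psi_-$. The expectation values of $[Q^\dagger,Q]$ and $[Q^\dagger,[H,Q]]$ then give

$$
\int(d\rho_+-d\rho_-)=\chi_0,\qquad\int\Omega\,(d\rho_++d\rho_-)=2m\chi .\tag{3.15}
$$

The correlator of $Q$ is bounded by $C(t)$, because $|{\rm tr}\,\gamma_0S\gamma_0S^\dagger|\le{\rm tr}\,S^\dagger S$. Thus $\rho_+$ is supported in $\Omega\ge\omega$, and

$$
\omega\chi_0\le\omega\int d\rho_+\le2m\chi .\tag{3.16}
$$

This is the upper bound in (1.2).

Here $\chi$ is the regularized condensate. It contains a term proportional to $m$ times the cutoff, so the bound is most useful for $m\to0$. In that limit, states whose energy stays finite contribute $O(m^2)$ to (3.15). If the magnon saturates the remainder, as is usual in Gell-Mann–Oakes–Renner relations [13], the bound becomes an equality:

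$$
\lim_{m\to0}\frac Zm=\frac{\chi(B)}{\chi_0(B)}-1 .\tag{3.17}
$$

For light fermions, the induced term therefore measures how far magnetic catalysis exceeds its free-field value.

### D. Parity

Parity exchanges $\psi_+$ and $\psi_-$ and reverses $B$. The Pauli term is thus a product of two odd factors. At fixed $B$ it violates parity only as the field itself does, and it preserves $CP$.

The question raised in [2] is whether the parity-odd mass operator $O=\bar\psi_+\psi_++\bar\psi_-\psi_-$ condenses. An argument used for lattice QCD [14] carries over, because the measure remains positive in the field. With $h(x)={\rm Im}\,{\rm tr}\,S(x,x)$, Eq. (2.2) gives

$$
\langle O(x)O(0)\rangle=-4\langle h(x)h(0)\rangle-2\,{\rm Re}\,\big\langle{\rm tr}\,S(x,0)S(0,x)\big\rangle .\tag{3.18}
$$

Average $x$ over a growing box. The second term is bounded by squared propagators, which are integrable at large distance, so its average tends to zero. The first term tends to a non-positive limit, since $h$ is a real stationary random field.

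If the path integral described vacua with $\langle O\rangle=\pm v$, the limit would be $v^2$. Hence $v=0$ for every $m>0$, at any coupling and field.

## IV. The radiatively induced moment with all Landau levels

### A. Arbitrary gauge propagator

By (3.6), the leading term of $Z$ is $2m\eta$, and it requires $d$ only to first order in the gauge field. At zeroth order and large $t$ we have $d=0$ and $u=e^{-mt}\phi(\mathbf x)$, with $\phi$ in the LLL. The omitted terms decay at least as $e^{-t\sqrt{m^2+\beta}}$.

Insert one Fourier mode of $E$ in (2.4). The source has time dependence $e^{(ik_0-m)t}$, and it lies in orbital level $n-1$ with probability $P_{n-1}$. On that level the operator on the left of (2.4) equals $k_0^2+2imk_0+n\beta$. Squaring the solution and averaging over $E$ gives

$$
\boxed{\,Z=2m\int\frac{d^3k}{(2\pi)^3}\,\mathcal E(k)\sum_{n\ge1}\frac{P_{n-1}(\mathbf k^2/\beta)}{(k_0^2+n\beta)^2+4m^2k_0^2}\,}\tag{4.1}
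$$

Only the field-strength correlator appears. Every denominator is at least $\beta^2$, so no infrared regulator is needed.

The formula does not require $g^2\ll m$. At this order the interaction within the LLL is flavour symmetric, and it drops out of $\omega$ by Larmor's theorem.

A boson of mass $M$ with tree-level propagator contributes

$$
\mathcal E(k)=G^2\,\frac{2k_0^2+\mathbf k^2}{k^2+M^2}.\tag{4.2}
$$

In the model (2.1) one adds the contributions of $(G^2,M)=(3g_2^2,M_W)$ and $(g_1^2,0)$.

### B. Relation to the vertex graph

Differentiating the one-loop self-energy with respect to $B$ inserts a soft external photon on the fermion line. This produces the vertex graph of [2], with all levels on both internal lines.

The self-energy commutes with magnetic translations and rotations, and the LLL is singled out by its cyclotron plus spin angular momentum. The LLL is therefore an eigenspace of the self-energy. By the Hellmann–Feynman theorem, the LLL matrix element of the vertex is the $B$-derivative of the eigenvalue.

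In Feynman gauge, with $w=p_0+k_0$, this eigenvalue is

$$
\Sigma(p_0)=\int\frac{d^3k}{(2\pi)^3}\frac{G^2}{k^2+M^2}\sum_{n\ge0}P_n\left[\frac{m-iw}{w^2+m^2+n\beta}+\frac{2(m+iw)}{w^2+m^2+(n+1)\beta}\right].\tag{4.3}
$$

The two terms come from the temporal and the spatial polarizations.

Now go on shell, $p_0\to i(m-0)$. The $n=0$ part of the first term is the internal LLL. It contains $1/(ik_0+0)$, whose even part is $\pi\delta(k_0)$, and it gives

$$
\Sigma_0=\frac{G^2}2\int\frac{d^2k}{(2\pi)^2}\frac{e^{-\mathbf k^2/\beta}}{\mathbf k^2+M^2}.\tag{4.4}
$$

The higher levels give

$$
\Sigma-\Sigma_0=\int\frac{d^3k}{(2\pi)^3}\frac{G^2}{k^2+M^2}\sum_{n\ge1}\frac{(2m-ik_0)P_n+2ik_0P_{n-1}}{k_0^2+2imk_0+n\beta}.\tag{4.5}
$$

Keep the part even in $k_0$ and use $n\beta P_n=\mathbf k^2P_{n-1}$. The result is exactly (4.1) with (4.2). Thus $\Sigma-\Sigma_0=Z$, which is an independent check of (3.6).

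The complete soft vertex of one fermion is therefore $\mu-d\Sigma_0/dB$. The term $\Sigma_0$ does not depend on $m$, and it contains the whole infrared divergence at $M=0$. It is the exchange energy generated by $H_{\rm sym}$. In the magnon it cancels against the particle–hole attraction $-2\Sigma_0$. The part induced by the higher levels, which is the quantity sought in [2], is $\mu$.

### C. Massive and massless gauge bosons

The level sum can be done with the proper-time method used in [5]. In (4.5), exponentiate the fermion denominator with a parameter $s$ and the boson denominator with a parameter $r$. Then use

$$
\sum_{n\ge0}P_n(x)e^{-n\beta s}=\exp\!\big[-x(1-e^{-\beta s})\big].
$$

All momentum integrals become Gaussian, and $ik_0$ is replaced by $ms/(s+r)$ in the numerator. We obtain

$$
Z=\frac{G^2m}{(4\pi)^{3/2}}\int_0^\infty\!\!\int_0^\infty\frac{ds\,dr}{(s+r)^{3/2}}\,\exp\!\Big(-\frac{m^2s^2}{s+r}-M^2r\Big)\,K,\tag{4.6}
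$$

where

$$
K=\frac1R\left(2s+\frac{s+2r}{1+\beta r}\right),\qquad R=r\,e^{\beta s}+\int_0^se^{\beta s'}ds' .\tag{4.7}
$$

This holds for all $m$, $M$ and $B$. It converges also at $M=0$: the integrand is $O((s+r)^{-3/2})$ near the origin, is $O(r^{-5/2})$ at large $r$, and decays exponentially in $s$.

The field dependence follows from (4.7). Let primes on $R$ denote $\beta$-derivatives. The function $R$ is an integral of $e^{\beta s'}$ over $0\le s'\le s$, with extra weight at $s'=s$. Hence $R''<sR'$ and $R'>sR/2$, and so

$$
\Big(\frac1R\Big)'<0,\qquad\Big(\frac1R\Big)''=\frac{2R'^2-RR''}{R^3}>0 .\tag{4.8}
$$

The bracket in $K$ is also positive, decreasing and convex in $\beta$. A product of two such functions has the same properties. Therefore

$$
\mu>0,\qquad\frac{d\mu}{dB}<0\qquad\text{for all }m>0,\ M\ge0,\ B>0 .\tag{4.9}
$$

*Weak field.* Put $s=yT$ and $r=(1-y)T$. At $\beta=0$ one finds $-\partial_\beta K=T(2-y)(1+y^2/2)$. For $M>0$ the $T$ integral then gives

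$$
\mu(0)=\frac{eG^2m}{8\pi}\int_0^1\frac{(2-y)(1+y^2/2)\,dy}{\big[m^2y^2+M^2(1-y)\big]^{3/2}} .\tag{4.10}
$$

The moment is largest in this limit, whereas [2] states that it vanishes. In fact the series (1.1) is a Riemann sum, and it too has a non-zero limit.

*Heavy bosons.* For $M^2\gg m^2,\beta$, the factor $e^{-M^2r}$ sets $r=0$ and supplies $1/M^2$. At $r=0$ we have $K=3\beta s/(e^{\beta s}-1)$. Let $a=m^2/\beta$. The integral representation of the Hurwitz zeta function gives

$$
\int_0^\infty\frac{ds}{\sqrt s}\,e^{-m^2s}\,\partial_\beta\frac\beta{e^{\beta s}-1}=\sqrt\pi\,\partial_\beta\!\left[\sqrt\beta\,\zeta(\tfrac12,1+a)\right].
$$

The $SU(2)$ bosons therefore contribute

$$
\mu_W\simeq-\frac{9e\,g_2^2\,m}{8\pi M_W^2\sqrt{2eB}}\Big[\zeta(\tfrac12,1+a)+a\,\zeta(\tfrac32,1+a)\Big].\tag{4.11}
$$

This replaces (1.1), in which the external charge $e$ is factored out. Equation (1.1) was extracted from one Dirac structure at zero external momentum, while (4.11) comes from the full on-shell matrix element.

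For $m^2\ll eB\ll M_W^2$ the bracket becomes $\zeta(\frac12)<0$. The $B^{-1/2}$ law of [2] is confirmed in this window, with a different coefficient. For $B\to0$, Eq. (4.11) tends to $9eg_2^2/(8\pi M_W^2)$, in agreement with (4.10).

*Strong field.* For $\beta\gg m^2,M^2$ we may drop $m$ and $M$ inside the integral (4.1), by monotone convergence. Then $\mathcal E=G^2(1+k_0^2/k^2)$. With $b=\sqrt{n\beta}$, the frequency integrals are

$$
\int\frac{dk_0}{2\pi}\frac1{(k_0^2+b^2)^2}=\frac1{4b^3},\qquad\int\frac{dk_0}{2\pi}\frac{k_0^2}{(k_0^2+\mathbf k^2)(k_0^2+b^2)^2}=\frac1{4b\,(b+|\mathbf k|)^2}.
$$

Using $d^2k/(2\pi)^2=\beta\,dx/4\pi$ and adding all the bosons, we find

$$
Z\simeq\frac{\kappa\,g^2m}{8\pi\sqrt{2eB}},\qquad\mu\simeq\frac{\kappa\,e\,g^2m}{8\pi(2eB)^{3/2}},\tag{4.12}
$$

where

$$
\kappa=\zeta(\tfrac32)+\sum_{n\ge1}\frac1{\sqrt n}\int_0^\infty\frac{P_{n-1}(x)\,dx}{(\sqrt n+\sqrt x)^2}.\tag{4.13}
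$$

The convexity of $Z$ justifies differentiating its asymptotic form. Each integral in (4.13) is below $1/n$, and by Jensen's inequality it is above $1/4n$. Thus $\frac54\zeta(\frac32)<\kappa<2\zeta(\frac32)$.

At sufficiently strong field, massive and massless bosons obey the same $B^{-3/2}$ law. The different scaling proposed in [2] as a signature of massive bosons is confined to $eB\ll M_W^2$.

Through (3.17), Eq. (4.12) also gives the first correction to the condensate of the strong-field vacuum of [7]:

$$
\chi\big|_{m\to0}=\frac{N_c\,eB}{2\pi}\left[1+\frac{\kappa\,g^2}{8\pi\sqrt{2eB}}+\dots\right].\tag{4.14}
$$

### D. Fermion loops in the gauge propagator

Consider the abelian theory with $N$ two-component fermions, half of mass $m$ and half of mass $-m$. Let $N\to\infty$ at fixed $\alpha=Ng_1^2/16$. Connected correlators of $j$ field strengths scale as $N^{1-j}$. Equation (4.1) with the dressed propagator is therefore the complete result at order $1/N$, for any $\alpha$.

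The quadratic action is $(\epsilon\,\mathcal F_{0i}^2+\nu\,\mathcal F_{12}^2)/2g_1^2$, with $\mathcal F$ the fluctuating field. The polarization tensor in the magnetic field was computed by Shpagin [15]. In our notation it gives

$$
\begin{pmatrix}\epsilon-1\\ \nu-1\end{pmatrix}=\frac{Ng_1^2}{(4\pi)^{3/2}}\int_0^\infty\frac{ds}{\sqrt s}\int_0^1dv\,e^{-s\varphi}\,\frac z{\sinh z}\begin{pmatrix}\cosh zv-v\coth z\,\sinh zv\\ 2(\cosh z-\cosh zv)/\sinh^2z\end{pmatrix},\tag{4.15}
$$

where

$$
z=eBs,\qquad\varphi=m^2+\frac{1-v^2}4\,k_0^2+\frac{\cosh z-\cosh zv}{2z\sinh z}\,\mathbf k^2 .
$$

In Coulomb gauge the longitudinal and transverse electric fields decouple, and

$$
\mathcal E(k)=g_1^2\left[\frac1\epsilon+\frac{k_0^2}{\epsilon\,k_0^2+\nu\,\mathbf k^2}\right].\tag{4.16}
$$

Equations (4.1), (4.15) and (4.16) determine $Z$ with all Landau levels in every line. Both integrands in (4.15) are positive, so $\epsilon,\nu>1$. It follows that

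$$
0<Z_{\rm dressed}<Z_{\text{one loop}} .\tag{4.17}
$$

Screening always reduces the induced term and never reverses it.

Finally, take the strongly coupled regime $m\ll\sqrt\beta\ll\alpha$. For $k^2\gg\beta$ the level sum in (4.1) tends to $1/k^4$, and $\epsilon$ and $\nu$ tend to $1+\alpha/|k|$. The corrections are suppressed by powers of $\beta/k^2$. Together with the region $k^2\lesssim\beta$, they add only a constant of order $m/N$. To logarithmic accuracy,

$$
Z\simeq\frac{4g_1^2m}{3\pi^2}\int_{\sqrt\beta}^\infty\frac{dk}{k(k+\alpha)}\simeq\frac{64\,m}{3\pi^2N}\ln\frac\alpha{\sqrt{2eB}},\qquad\mu\simeq\frac{32}{3\pi^2N}\,\frac mB .\tag{4.18}
$$

In this regime the moment is independent of the gauge coupling.

This result provides a second check. At a conformal fixed point where the mass operator has dimension $\Delta$, the condensate scales as $B^{\Delta/2}$. Equation (3.17) then requires $B\mu=(1-\Delta/2)(m+Z)$. Comparison with (4.18) gives $\Delta=2-64/(3\pi^2N)$, which is the known value [16].

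## V. Conclusions

The Pauli term found at one loop in [2] is present at any coupling. Its coefficient is given exactly by (3.6). It is strictly positive whenever the magnon exists as a particle, and it is bounded by the enhancement of the condensate. It does not produce a parity-odd mass condensate.

At leading order, Eq. (4.1) gives the term for any gauge propagator without truncating the Landau levels. For $eB\gg m^2$ the moment has three regimes:

- It falls as $B^{-1/2}$ when the exchanged bosons are heavy compared with $\sqrt{eB}$.
- It falls as $B^{-1}$ in the conformal regime of large-$N$ QED$_3$, at leading order in $1/N$.
- It falls as $B^{-3/2}$ when the field is the largest scale.

Two limitations remain. At general coupling we have fixed the sign of the integrated moment (3.13), while the pointwise statements (4.9) are one-loop results. Also, our analysis takes the gauge generators to commute with the fermion mass. It does not cover a version of the model in which the $SU(2)$ bosons convert $\psi_+$ into $\psi_-$.
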